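\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Numbered}[Theorem]{}

\newcommand{\rees}{\mathbf{R}}
\newcommand{\graded}{\mathbf{G}}
\newcommand{\symmetric}{\mathbf{S}}
\newcommand{\reltype}{\mathrm{rt}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}

\title{The equations of Rees algebras of ideals of almost-linear type: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mui\~nos's thesis contains two main theorems on ideals of the form $I=(J,y)$. Theorem~A expresses the new equations of the Rees algebra of $I$ in each degree as a quotient of colon ideals. Theorem~B says that injectivity of the map from the symmetric algebra to the Rees algebra passes from one degree to the lower ones. We give short, self-contained proofs of both, with no homological algebra. Theorem~A follows from one elementary lemma on graded ideals, applied twice. Theorem~B follows from a comparison of degrees in a single variable, which also shows that each kernel embeds in the next.
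\end{abstract}

\section{Introduction}

Let $R$ be a commutative ring, $J=(x_1,\ldots,x_s)$ and $I=(J,y)$. Write $J_0=0$ and $J_i=(x_1,\ldots,x_i)$. We denote by $\rees(I)=R[It]$ the Rees algebra of $I$, by $\graded(I)=\rees(I)/I\rees(I)$ its associated graded ring, and by $x^*$ the initial form in $\graded(I)$ of an element $x$. Consider the surjection
\[
\varphi:V=R[X_1,\ldots,X_s,Y]\longrightarrow\rees(I),\qquad X_i\mapsto x_it,\quad Y\mapsto yt.
\]
Its kernel $Q=\bigoplus_{n\geq1}Q_n$ is the ideal of \emph{equations} of $\rees(I)$. The equations of degree at most $m$ generate an ideal $Q\langle m\rangle$, and the \emph{relation type} $\reltype(I)$ is the first $m\geq1$ for which this ideal is all of $Q$. If $I^{r+1}=JI^r$ for some $r\geq0$, then $J$ is a \emph{reduction} of $I$, and the smallest such $r$ is its \emph{reduction number}.

The aim of this note is to give simpler proofs of the two main results of \cite{thesis}. The first one describes $Q$.

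\begin{TheoremA}
Let $(R,\fm)$ be a Noetherian local ring. Suppose that $x_1,\ldots,x_s,y$ generate $I$ minimally and that $J$ is a reduction of $I$, with reduction number $r$. For $n\geq2$, consider the condition
\[
(J_{i-1}I^{n-1}:x_i)\cap I^{n-1}=J_{i-1}I^{n-2}\quad\text{for } i=1,\ldots,s.
\tag{$\mathcal{T}_n$}
\]
\begin{enumerate}
\item[$(a)$] If $(\mathcal{T}_n)$ holds for all $n\geq2$, then $F\mapsto F(0,\ldots,0,1)$ induces isomorphisms of $R$-modules
\[
\left[\frac{Q}{Q\langle n-1\rangle}\right]_n\cong
\frac{(JI^{n-1}:y^n)}{(JI^{n-2}:y^{n-1})}\qquad(n\geq2).
\]
\item[$(b)$] Under the same hypothesis, $\reltype(I)=r+1$ and $Q=(P)+Q\langle r\rangle$ for an equation $P=Y^{r+1}-\sum X_iF_i$ with $F_i\in V_r$.
\item[$(c)$] Condition $(\mathcal{T}_n)$ holds for all $n\geq2$ whenever $x_1,\ldots,x_s$ is an $R$-sequence and $x_1^*,\ldots,x_{s-1}^*$ is a $\graded(I)$-sequence.
\end{enumerate}
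\end{TheoremA}

The second one concerns the canonical surjection $\alpha_I:\symmetric(I)\to\rees(I)$ from the symmetric algebra, with components $\alpha_{I,n}:\symmetric_n(I)\to I^n$. It answers in part a question of Tchernev \cite{tchernev}.

\begin{TheoremB}
Let $R$ be any commutative ring and let $p\geq2$. Assume that $\alpha_{J,n}$ is an isomorphism for $2\leq n\leq p$. Then the following are equivalent:
\begin{enumerate}
\item[$(i)$] $\alpha_{I,p}$ is an isomorphism;
\item[$(ii)$] $\alpha_{I,n}$ is an isomorphism for $2\leq n\leq p$.
\end{enumerate}
\end{TheoremB}

Theorem~A builds on work of Vasconcelos \cite{vasconcelos}, Huckaba \cite{huckaba}, Trung \cite{trung}, and Heinzer and Kim \cite{hk}. It was published by Mui\~nos and Planas-Vilanova in \cite{mp2}, and \`Alvarez Montaner and Planas-Vilanova revisited and extended it in \cite[Sections 2 and 3]{ap}. These proofs share one route. They identify $[Q/Q\langle n-1\rangle]_n$ with a Koszul homology module of $\rees(I)$, by \cite{planas}. They use the long exact sequence of Koszul homology both to extract the colon ideals and to show that the remaining term vanishes. They then follow an equation through the resulting isomorphisms. In \cite{thesis,mp2}, part $(c)$ rests in addition on the criterion of Valabrega and Valla \cite{vv}. Here Lemma~\ref{key} replaces all of these tools. Applied to $V\to\rees(I)$ it gives $(a)$, and applied to $\rees(I)\to\graded(I)$ it gives $(c)$.

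The proof of Theorem~B in \cite[Chapter 3]{thesis} (see also \cite{mp1}) starts from a criterion of \cite{planas}, which involves two families of obstruction modules. The second family is shown to vanish by constructing auxiliary maps and proving them injective, in a multi-index induction of several pages. We use none of this. Instead, Proposition~\ref{embedding} shows in a few lines that multiplication by $Y$ embeds $\ker\alpha_{I,n}$ in $\ker\alpha_{I,n+1}$.

Several of our ingredients are old. Lemma~\ref{key} is the form, in one degree, of the familiar equality $\fa\cap\fb=\fa\fb$ for an ideal $\fb$ generated by a sequence that is regular modulo $\fa$. Its proof removes the last generator at each step. The same device underlies Raghavan's proof that $d$-sequences generate ideals of linear type (\cite{raghavan}; see also \cite[Section 5.5]{sh}), and the degree bounds of \cite{trung,huckaba} are in the same spirit. Equality~\eqref{eq:vv} below is due to Valabrega and Valla; we reprove it. The evaluation map comes from \cite{thesis}, where a direct argument for two-generated ideals is indicated in Section~3.4, and where the chain of embeddings is observed for principal ideals in Section~3.3. Our contribution is the reduction of all of Theorem~A to Lemma~\ref{key}, and Proposition~\ref{embedding}, which we have not found in the literature.

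Section~\ref{sec:prelim} fixes the conventions and Section~\ref{sec:key} contains the lemma. The two theorems are proved in Sections~\ref{sec:A} and~\ref{sec:B}, which are independent of each other. Section~\ref{sec:appl} records what else the proofs give.

\section{Preliminary definitions and results}\label{sec:prelim}

A subscript $n$ on a graded object denotes its component of degree $n$, and $I^0=R$. We need only the following two consequences of the definitions.

\begin{Numbered}\label{fresh}
For $n\geq2$ one has $Q\langle n-1\rangle_n=V_1Q_{n-1}$. Thus $[Q/Q\langle n-1\rangle]_n=Q_n/V_1Q_{n-1}$, and $\reltype(I)$ is the least $N\geq1$ such that this module is zero for all $n>N$.
\end{Numbered}

\begin{Numbered}\label{sym}
Put $L=Q\langle1\rangle$, so that $L_n=Q_1V_{n-1}$ for $n\geq1$. Then $\symmetric(I)=V/L$ and $\ker\alpha_{I,n}=Q_n/L_n$. Put $W=R[X_1,\ldots,X_s]\subset V$. The ideal of equations of $\rees(J)$ is $Q\cap W$. Hence, if $\alpha_{J,n}$ is injective,
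\[
Q_n\cap W=(Q_1\cap W)W_{n-1}\subseteq L_n.
\]
\end{Numbered}

\section{The intersection of two graded ideals}\label{sec:key}

\begin{Lemma}\label{key}
Let $A=\bigoplus_{n\geq0}A_n$ be a graded ring, $\fa$ a homogeneous ideal and $z_1,\ldots,z_s\in A_1$. Fix $n\geq1$. Suppose that, for $i=1,\ldots,s$, multiplication by $z_i$ is injective on the component of degree $n-1$ of $A/(\fa+(z_1,\ldots,z_{i-1}))$. Then
\[
\fa_n\cap(z_1,\ldots,z_s)=z_1\fa_{n-1}+\cdots+z_s\fa_{n-1}.
\]
\end{Lemma}

\begin{proof}
The inclusion $\supseteq$ is clear. We prove the other one by induction on $s$, the case $s=0$ being trivial. Let $\fb=(z_1,\ldots,z_{s-1})$ and take $f=b+z_sh\in\fa_n$, with $b\in\fb_n$ and $h\in A_{n-1}$. Then $z_sh\in\fa+\fb$, so by hypothesis $h=h'+b'$ with $h'\in\fa_{n-1}$ and $b'\in\fb_{n-1}$. Now $f-z_sh'=b+z_sb'$ lies in $\fa_n\cap\fb$, and the induction hypothesis applies to it.
\end{proof}

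\section{Theorem A}\label{sec:A}

\begin{proof}[Proof of Theorem A]
For $n\geq1$, set $C_n=(JI^{n-1}:y^n)$. For $F\in V_n$, let $\varepsilon(F)=F(0,\ldots,0,1)$, which is the coefficient of $Y^n$ in $F$. The forms of degree $n$ in the ideal $(X_1,\ldots,X_s)$ are mapped by $\varphi$ onto $JI^{n-1}t^n$. So $cY^n$ can be completed by such a form to an element of $Q_n$ if and only if $cy^n\in JI^{n-1}$. That is,
\begin{equation}\label{eq:image}
\varepsilon(Q_n)=C_n\qquad(n\geq1).
\end{equation}

$(a)$ Let $n\geq2$. Condition $(\mathcal{T}_n)$ says that, for each $i$, the map
\[
I^{n-1}/J_{i-1}I^{n-2}\xrightarrow{\ x_i\ }I^n/J_{i-1}I^{n-1}
\]
is injective. This map is multiplication by $X_i$ on the component of degree $n-1$ of $V/(Q+(X_1,\ldots,X_{i-1}))$. Hence Lemma~\ref{key}, with $A=V$, $\fa=Q$ and $z_i=X_i$, gives the kernel of $\varepsilon:Q_n\to C_n$:
\[
Q_n\cap(X_1,\ldots,X_s)=X_1Q_{n-1}+\cdots+X_sQ_{n-1}.
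\]
The submodule $V_1Q_{n-1}=\sum X_iQ_{n-1}+YQ_{n-1}$ contains this kernel, and its image is $\varepsilon(Q_{n-1})=C_{n-1}$. Therefore $\varepsilon$ induces an isomorphism $Q_n/V_1Q_{n-1}\cong C_n/C_{n-1}$. By~\ref{fresh}, this is $(a)$.

\medskip

$(b)$ Since $I^n=JI^{n-1}+Ry^n$, we have $C_n=R$ if and only if $I^n=JI^{n-1}$, that is, if and only if $n\geq r+1$. Also $r\geq1$, because $y\notin J$. By $(a)$, the module $Q_n/V_1Q_{n-1}$ is zero for $n>r+1$, and for $n=r+1$ it is isomorphic to $R/C_r\neq0$. Thus $\reltype(I)=r+1$. By \eqref{eq:image} there is $P\in Q_{r+1}$ with $\varepsilon(P)=1$, that is, of the form $Y^{r+1}-\sum X_iF_i$. Its class generates $Q_{r+1}/V_1Q_r$, so $Q=Q\langle r+1\rangle=(P)+Q\langle r\rangle$.

\medskip

$(c)$ The ideal $I$ is proper, since otherwise its reduction $J$ would be $R$ and would contain $y$. Minimality then gives $x_j\notin I^2$, so $x_j^*$ is the image of $x_jt$ in $\graded(I)$. Fix $i$ with $0\leq i\leq s-1$. As $x_1^*,\ldots,x_i^*$ is a $\graded(I)$-sequence, Lemma~\ref{key} applies in every degree $m\geq1$ to $A=\rees(I)$, $\fa=I\rees(I)$ and the elements $x_1t,\ldots,x_it$. Since $\fa_m=I^{m+1}t^m$, it reads
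\[
I^{m+1}\cap J_iI^{m-1}=J_iI^m.
\]
Starting from $J_i\cap I=J_i$, induction on $m$ yields
\begin{equation}\label{eq:vv}
J_i\cap I^m=J_iI^{m-1}\qquad(0\leq i\leq s-1,\ m\geq1).
\end{equation}
Finally, $(J_{i-1}:x_i)=J_{i-1}$ for $1\leq i\leq s$, because $x_1,\ldots,x_s$ is an $R$-sequence. So, for $n\geq2$,
\[
(J_{i-1}I^{n-1}:x_i)\cap I^{n-1}\subseteq J_{i-1}\cap I^{n-1}=J_{i-1}I^{n-2}.
\]
The opposite inclusion always holds, and $(\mathcal{T}_n)$ follows.
\end{proof}

\section{Theorem B}\label{sec:B}

In this section $R$ is an arbitrary commutative ring, and $L$ and $W$ are as in~\ref{sym}.

\begin{Proposition}\label{embedding}
Let $n\geq1$. If $\alpha_{J,n}$ is injective, then multiplication by $Y$ is an injective map $\ker\alpha_{I,n}\to\ker\alpha_{I,n+1}$.
\end{Proposition}

\begin{proof}
Let $F\in Q_n$ satisfy $YF\in L_{n+1}$. We must show that $F\in L_n$. From $V_n=YV_{n-1}+W_n$ we get
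\[
L_{n+1}=Q_1V_n=YL_n+Q_1W_n.
\]
So there is $G\in L_n$ with $Y(F-G)\in Q_1W_n$. Every element of $Q_1W_n$ has degree at most one in $Y$. Hence $F-G$ does not involve $Y$, that is, $F-G\in Q_n\cap W$. By~\ref{sym}, $F-G\in L_n$, and so $F\in L_n$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Only $(i)\Rightarrow(ii)$ needs proof. Proposition~\ref{embedding} gives
\[
\ker\alpha_{I,2}\hookrightarrow\ker\alpha_{I,3}\hookrightarrow\cdots\hookrightarrow\ker\alpha_{I,p}=0,
\]
and each $\alpha_{I,n}$ is surjective.
\end{proof}

\section{Examples and applications}\label{sec:appl}

\begin{Remark}
The proof of Theorem~A$(a)$ works over any commutative ring and for any generators, and in degree $n$ it uses $(\mathcal{T}_n)$ for that $n$ alone. The proof of Theorem~B uses the hypothesis on $\alpha_{J,n}$ only for $n\leq p-1$.
\end{Remark}

Recall that $I=(J,y)$, with $y\notin J$, is of \emph{almost-linear type} when $\alpha_J$ is an isomorphism. For these ideals, Proposition~\ref{embedding} also compares the kernels when they are not zero.

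\begin{Corollary}
If $I=(J,y)$ is of almost-linear type, then $Y$ is a non-zero-divisor on the $V$-module $\ker\alpha_I$. In particular, as $n$ grows, the annihilators of the $R$-modules $\ker\alpha_{I,n}$ form a descending chain and their sets of associated primes form an ascending chain.
\end{Corollary}

\begin{proof}
Apply Proposition~\ref{embedding} for every $n\geq1$.
\end{proof}

\begin{Example}
The hypothesis on $J$ in Proposition~\ref{embedding} cannot be dropped. For each $p\geq2$, an ideal $I=(x,y)$ with $\ker\alpha_{I,p}\neq0$ and $\ker\alpha_{I,p+1}=0$ is constructed in \cite[Section 3.9]{thesis}, extending an example of K\"uhl \cite{kuhl}. In that ring there is an element $u_0$ with $u_0x^p=0$ and $u_0x\neq0$. So $\alpha_{J,p}$ is not injective for $J=(x)$, as the proposition requires.
\end{Example}

\begin{thebibliography}{99}

\bibitem{ap} J.~\`Alvarez Montaner, F.~Planas-Vilanova. \emph{Divisors of expected Jacobian type}. arXiv:2004.08652.

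\bibitem{hk} W.~Heinzer, M.-K.~Kim. \emph{Properties of the fiber cone of ideals in local rings}. Comm. Algebra \textbf{31} (2003), 3529--3546.

\bibitem{huckaba} S.~Huckaba. \emph{On complete $d$-sequences and the defining ideals of Rees algebras}. Math. Proc. Cambridge Philos. Soc. \textbf{106} (1989), 445--458.

\bibitem{kuhl} M.~K\"uhl. \emph{On the symmetric algebra of an ideal}. Manuscripta Math. \textbf{37} (1982), 49--60.

\bibitem{thesis} F.~Mui\~nos. \emph{The equations of Rees algebras of ideals of almost-linear type}. PhD thesis, Universitat Polit\`ecnica de Catalunya, 2011. arXiv:1203.4450.

\bibitem{mp1} F.~Mui\~nos, F.~Planas-Vilanova. \emph{On the injectivity of blowing-up ring morphisms}. J. Algebra \textbf{320} (2008), 3365--3380.

\bibitem{mp2} F.~Mui\~nos, F.~Planas-Vilanova. \emph{The equations of Rees algebras of equimultiple ideals of deviation one}. Proc. Amer. Math. Soc. \textbf{141} (2013). arXiv:1203.4448.

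\bibitem{planas} F.~Planas-Vilanova. \emph{On the module of effective relations of a standard algebra}. Math. Proc. Cambridge Philos. Soc. \textbf{124} (1998), 215--229.

\bibitem{raghavan} K.~N.~Raghavan. \emph{A simple proof that ideals generated by $d$-sequences are of linear type}. Comm. Algebra \textbf{19} (1991), 2827--2831.

\bibitem{sh} I.~Swanson, C.~Huneke. \emph{Integral closure of ideals, rings, and modules}. London Math. Soc. Lecture Note Series 336, Cambridge University Press, 2006.

\bibitem{tchernev} A.~B.~Tchernev. \emph{Torsion freeness of symmetric powers of ideals}. Trans. Amer. Math. Soc. \textbf{359} (2007), 3357--3367.

\bibitem{trung} N.~V.~Trung. \emph{Reduction exponent and degree bound for the defining equations of graded rings}. Proc. Amer. Math. Soc. \textbf{101} (1987), 229--236.

\bibitem{vv} P.~Valabrega, G.~Valla. \emph{Form rings and regular sequences}. Nagoya Math. J. \textbf{72} (1978), 93--101.

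\bibitem{vasconcelos} W.~V.~Vasconcelos. \emph{On the equations of Rees algebras}. J. Reine Angew. Math. \textbf{418} (1991), 189--218.

\end{thebibliography}

\end{document}
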